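\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\mathit{Act}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\goes}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\title[Equivalence Checking on vPDA from First Principles]
{Equivalence Checking on Visibly Pushdown Automata from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{visibly pushdown automata, simulation, bisimilarity,
alternating pushdown systems}

\begin{abstract}
Srba showed that bisimilarity, and the preorders and equivalences given by
simulation, completed simulation, ready simulation and 2-nested simulation,
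are EXPTIME-complete on visibly pushdown automata, P-complete on visibly BPA
and PSPACE-complete on visibly one-counter automata. We give a short proof of
the whole classification. It needs neither the $\mu$-calculus nor any earlier
result on pushdown or one-counter systems. Inequivalence is expressed by Horn
clauses acting on a stack. The upper bounds come from filling in a table or
guessing a sequence of sets, and one gadget serves for all three lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

In a visibly pushdown automaton (vPDA), a model due to Alur and
Madhusudan~\cite{AM04}, the label of a transition tells whether the stack
grows, shrinks or keeps its height. Two processes that perform the same
actions therefore move their stacks in step. Srba~\cite{Srb09} used this to
determine the complexity of nine preorders and equivalences, ranging from
simulation to bisimilarity, on vPDA and on two subclasses: visibly basic
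process algebra (vBPA) and visibly one-counter automata (v1CA).

Much of that proof is delegated to other theorems. The upper bounds for vPDA
and v1CA rest on $\mu$-calculus model checking of pushdown
systems~\cite{Wal01} and of one-counter systems~\cite{Ser06}, and vBPA needs
an additional argument. The lower bounds have three separate sources: a
construction of Ku\v{c}era and Mayr~\cite{KM02}, which must be inspected to
see that it can be made visible, the emptiness problem for unary alternating
automata~\cite{Hol96}, and P-hardness on finite systems~\cite{SJ05}.

In this article we prove the classification without any of these results. We
use only Savitch's theorem and the characterizations of P and EXPTIME by
alternating machines. Three observations keep the proof short. First, the
failure of a simulation-like relation always has a finite derivation from Horn
clauses, so one least fixed point is all that has to be computed. Second, a
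Horn clause with any number of premises can be turned back into a question
about (bi)simulation by a single two-step gadget. Third, to simulate a
space-bounded alternating machine it is enough to push one bit per step,
namely the choice that was made. No machine configuration is written on the
stack, so none has to be checked for errors. A deterministic machine has no
choices to record, and the same construction then uses its stack as a counter.

\emph{Related work.}
The theorem is Srba's, and we keep his pairing of the two stacks. Most of our
ingredients also have precedents. Our clause systems are the alternating
pushdown systems of Bouajjani, Esparza and Maler~\cite{BEM97}, read as
inference systems as in~\cite{DJ14}. The bound in Lemma~\ref{lem:table} is
known from their saturation method (see also~\cite{SSE06}). We prove it with a
deterministic variant, which summarizes a stack by a set of control states as
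is customary for pushdown games~\cite{Wal01,Ser03}. Bene\v{s} and
K\v{r}et\'{\i}nsk\'{y}~\cite{BK12} decide modal refinement on vPDA, and their
attack rules are close to our clauses~\eqref{c:move}. Lemma~\ref{lem:counter}
is a special case of the result of~\cite{Ser06}; guessing a set of states for
each position is familiar from two-way alternating automata~\cite{Var98}.

For the lower bounds the closest work is that of Jan\v{c}ar, Osi\v{c}ka and
Sawa~\cite{JOS23}. They reduce reachability games to (bi)simulation by
Defender's forcing~\cite{JS08}, and Lemma~\ref{lem:gadget} is this reduction
with the cases of the two players merged. Tracing the content of a tape cell
backwards through a deterministic computation is the idea of Jan\v{c}ar and
Sawa~\cite{JS07}. Lemma~\ref{lem:machine} applies it to a stack of recorded
choices, which makes it work for EXPTIME as well as for PSPACE. Our
contribution is this uniform proof, not a new complexity classification.

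Section~\ref{sec:def} fixes the notation and states the theorem.
Section~\ref{sec:main} proves it, first for vPDA and then for the two
subclasses. Section~\ref{sec:concl} summarizes the argument.

\section{Definitions}\label{sec:def}

Consider a labelled transition system with transitions $s\goes{a}s'$, and let
$\Init(s)$ be the set of actions enabled in $s$. A relation $R$ on its states
is a \emph{simulation} if, whenever $(s,t)\in R$ and $s\goes{a}s'$, some
transition $t\goes{a}t'$ satisfies $(s',t')\in R$. A simulation $R$ is
\begin{itemize}
\item \emph{completed} if $\Init(s)=\emptyset\Leftrightarrow
\Init(t)=\emptyset$ for all $(s,t)\in R$,
\item \emph{ready} if $\Init(s)=\Init(t)$ for all $(s,t)\in R$,
\item \emph{2-nested} if $R^{-1}$ is contained in a simulation, and
\item a \emph{bisimulation} if $R=R^{-1}$.
\end{itemize}
Each of these five kinds of relation is closed under unions. The largest
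relations of each kind are written $\sqsubseteq_s$, $\sqsubseteq_{cs}$,
$\sqsubseteq_{rs}$, $\sqsubseteq_{2s}$ and $\sim$, respectively. Each of the
four preorders $\sqsubseteq$ has an inverse $\sqsupseteq$ and an associated
equivalence ${\sqsubseteq}\cap{\sqsupseteq}$. The four preorders and the four
equivalences all contain $\sim$ and are contained in $\sqsubseteq_s$.

A \emph{vPDA} has finite sets $Q$ of control states, $\Gamma$ of stack symbols
and $\act$ of actions, the last one partitioned into \emph{calls},
\emph{internal actions} and \emph{returns}. It is given by a finite set
$\Delta$ of \emph{rules} $pX\goes{a}q\alpha$, where $p,q\in Q$, $X\in\Gamma$,
and $\alpha\in\Gamma^*$ has length $2$, $1$ or $0$ according as $a$ is a call,
an internal action or a return. The rule yields the transitions
$pX\gamma\goes{a}q\alpha\gamma$ for all $\gamma\in\Gamma^*$. A \emph{vBPA} is
a vPDA with $|Q|=1$. A \emph{v1CA} is a vPDA with $\Gamma=\{I,Z\}$ whose rules
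have the form $pI\goes{a}q\alpha$ or $pZ\goes{a}q\alpha Z$ with
$\alpha\in\{I\}^*$.

The \emph{checking problem} for a relation $\bowtie$ takes as input a vPDA and
two processes $pX$ and $qY$, and asks whether $pX\bowtie qY$. We shall prove
the following.

\begin{thm}[Srba~\cite{Srb09}]\label{thm:main}
For each of $\sqsubseteq_s$, $\sqsubseteq_{cs}$, $\sqsubseteq_{rs}$,
$\sqsubseteq_{2s}$, for the four associated equivalences, and for $\sim$, the
checking problem is EXPTIME-complete on vPDA, P-complete on vBPA and
PSPACE-complete on v1CA. The lower bounds hold, under logarithmic space
reductions, for every relation $\bowtie$ with
${\sim}\subseteq{\bowtie}\subseteq{\sqsubseteq_s}$.
\end{thm}

An \emph{alternating pushdown system} (APS) has finite sets $K$ of control
states and $G$ of stack symbols. It is given by a finite set $\Pi$ of
\emph{clauses}
\[
kA\Leftarrow P ,
\]
where $k\in K$, $A\in G$, and $P$ is a possibly empty set of \emph{premises}
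$\ell u$ with $\ell\in K$, $u\in G^*$ and $|u|\le2$. A set $W$ of
configurations $k\gamma$ (with $k\in K$, $\gamma\in G^*$) is \emph{closed} if
for every clause $kA\Leftarrow P$ and every $\gamma\in G^*$,
\[
\ell u\gamma\in W\text{ for all }\ell u\in P
\quad\text{implies}\quad kA\gamma\in W .
\]
The members of the least closed set are called \emph{derivable}; they are the
configurations that have a finite derivation tree. We put
$D(\gamma)=\{k\mid k\gamma\text{ is derivable}\}$. Note that
$D(\epsilon)=\emptyset$.

Finally, we recall the two results that we use without proof.
Nondeterministic polynomial space equals PSPACE~\cite{Sav70}. Alternating
Turing machines accept exactly P in logarithmic space and exactly EXPTIME in
polynomial space~\cite{CKS81}.

\section{Complexity of Preorder/Equivalence Checking}\label{sec:main}

\subsection{Visibly Pushdown Automata}

We begin with the upper bound. From a vPDA $\Delta$ we build an APS
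$\Pi_\Delta$ that derives exactly the failures of our relations. A \emph{mode}
is one of nine symbols: the four preorders, their four inverses, and $\sim$,
which is its own inverse. The control states of $\Pi_\Delta$ are the triples
$({\bowtie},p,q)$ with $\bowtie$ a mode and $p,q\in Q$. Its stack alphabet is
$\Gamma\times\Gamma$, and we write $[X_1\cdots X_n,Y_1\cdots Y_n]$ for the word
$(X_1,Y_1)\cdots(X_n,Y_n)$. The \emph{mirror image} of
$({\bowtie},p,q)[\alpha,\beta]$ is $({\bowtie^{-1}},q,p)[\beta,\alpha]$.

Let $p,q\in Q$ and $X,Y\in\Gamma$. For every
${\sqsubseteq}\in\{\sqsubseteq_s,\sqsubseteq_{cs},\sqsubseteq_{rs},
\sqsubseteq_{2s},\sim\}$ and every rule $pX\goes{a}p'\alpha$ of $\Delta$ we
take the clause
\begin{equation}\label{c:move}
({\sqsubseteq},p,q)[X,Y]\Leftarrow
\{({\sqsubseteq},p',q')[\alpha,\beta]\mid (qY\goes{a}q'\beta)\in\Delta\}.
\end{equation}
Here $|\alpha|=|\beta|$ because the two rules carry the same action. The
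additional conditions on simulations give the clauses
\begin{align}
({\sqsubseteq_{cs}},p,q)[X,Y]&\Leftarrow\emptyset
\qquad\text{if exactly one of $\Init(pX)$, $\Init(qY)$ is empty},
\label{c:cs}\\
({\sqsubseteq_{rs}},p,q)[X,Y]&\Leftarrow\emptyset
\qquad\text{if }\Init(pX)\ne\Init(qY),\label{c:rs}\\
({\sqsubseteq_{2s}},p,q)[X,Y]&\Leftarrow\{({\sqsupseteq_s},p,q)[X,Y]\}.
\label{c:2s}
\end{align}
To these we add the mirror image of every clause. The system $\Pi_\Delta$ has
$9|Q|^2$ control states and can be built in polynomial time.

\begin{lem}\label{lem:translate}
Let $\bowtie$ be a mode and let $|\alpha|=|\beta|$. Then
$({\bowtie},p,q)[\alpha,\beta]$ is derivable in $\Pi_\Delta$ if and only if
$p\alpha\bowtie q\beta$ does not hold.
\end{lem}

\begin{proof}
``$\Rightarrow$'': Let $W$ be the set of all $({\bowtie},p,q)[\alpha,\beta]$
for which $p\alpha\bowtie q\beta$ fails. It is closed under~\eqref{c:move}
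because each of the five relations $\sqsubseteq$ is a simulation. It is closed
under~\eqref{c:cs}--\eqref{c:2s} because $\sqsubseteq_{cs}$ is completed,
$\sqsubseteq_{rs}$ is ready and ${\sqsubseteq_{2s}}\subseteq{\sqsupseteq_s}$.
As $W$ is invariant under mirroring, it is closed under all clauses, and so it
contains every derivable configuration.

``$\Leftarrow$'': Let $R({\bowtie})$ be the set of pairs $(p\alpha,q\beta)$
with $|\alpha|=|\beta|$ for which $({\bowtie},p,q)[\alpha,\beta]$ is not
derivable. We must show $R({\bowtie})\subseteq{\bowtie}$. The clauses are
invariant under mirroring, so $R({\bowtie^{-1}})=R({\bowtie})^{-1}$. Hence it
suffices to treat the five modes $\sqsubseteq$ in~\eqref{c:move}, and
$R({\sim})$ is symmetric.

If a configuration is not derivable, then every clause that applies to it has
an underivable premise. For~\eqref{c:move} this says that $R({\sqsubseteq})$
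is a simulation. For~\eqref{c:cs} and~\eqref{c:rs} it says that
$R({\sqsubseteq_{cs}})$ is completed and $R({\sqsubseteq_{rs}})$ is ready.
For~\eqref{c:2s} it gives
$R({\sqsubseteq_{2s}})\subseteq R({\sqsupseteq_s})=R({\sqsubseteq_s})^{-1}$.
Pairs with empty stacks need no check, since they have no transitions and
belong to every $R({\bowtie})$. Thus each $R({\sqsubseteq})$ is a simulation
of the required kind and is contained in the largest one.
\end{proof}

\begin{lem}\label{lem:table}
Derivability in an APS is decidable in time $2^{O(|K|)}$ times a polynomial in
the size of the input.
\end{lem}

\begin{proof}
We maintain a table with an entry $f_A(R)\subseteq K$ for every $A\in G$ and
$R\subseteq K$. It extends to words by $f_\epsilon(R)=R$ and
$f_{Au}(R)=f_A(f_u(R))$. Initially all entries are empty. We repeat the
following step for as long as it can change the table.
\begin{quote}
Choose a clause $kA\Leftarrow P$ and a set $R$ such that $\ell\in f_u(R)$ for
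all $\ell u\in P$, and add $k$ to $f_A(R)$.
\end{quote}
There are at most $|K|\cdot|G|\cdot2^{|K|}$ additions, each found by running
through all clauses and all sets $R$. This gives the time bound. We claim that
at the end $D(\gamma)=f_\gamma(\emptyset)$ for all $\gamma$.

Throughout the computation, for all $u,\gamma\in G^*$ and $R\subseteq K$,
\begin{equation}\tag{$*$}
R\subseteq D(\gamma)\quad\text{implies}\quad f_u(R)\subseteq D(u\gamma).
\end{equation}
Indeed, the case $|u|=1$ implies the general case by induction on $|u|$, and
it holds initially. If a step adds $k$ to $f_A(R)$ and $R\subseteq D(\gamma)$,
then ($*$) before the step shows that $\ell u\gamma$ is derivable for all
$\ell u\in P$. So $kA\gamma$ is derivable and ($*$) is preserved. In
particular $f_\gamma(\emptyset)\subseteq D(\gamma)$.

Conversely, at the end the set $\{k\gamma\mid k\in f_\gamma(\emptyset)\}$ is
closed. For suppose that it contains $\ell u\gamma$ for all premises $\ell u$
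of $kA\Leftarrow P$. Then the step applies with $R=f_\gamma(\emptyset)$, so
already $k\in f_A(R)=f_{A\gamma}(\emptyset)$. Hence
$D(\gamma)\subseteq f_\gamma(\emptyset)$.
\end{proof}

For the lower bound we translate in the opposite direction, from an APS $\Pi$
to a vPDA $\Delta_\Pi$ with the same stack alphabet. Its control states are
$k$ and a copy $k'$ for each $k\in K$, together with $\st{\rho,j}$ for each
clause $\rho=(kA\Leftarrow P)$ and each $j\in P\cup\{\star\}$. Every clause is
an internal action. Every premise $\ell u$ is an action too: a call, an
internal action or a return according as $|u|$ is $2$, $1$ or $0$. The clause
$\rho=(kA\Leftarrow P)$ contributes the rules
\begin{align*}
kA&\goes{\rho}\st{\rho,j}A &&\text{for } j\in P\cup\{\star\},\\
k'A&\goes{\rho}\st{\rho,j}A &&\text{for } j\in P,\\
\st{\rho,j}A&\goes{\ell u}
\begin{cases}\ell'u&\text{if } j=\ell u\\ \ell u&\text{otherwise}\end{cases}
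&&\text{for } j\in P\cup\{\star\}\text{ and }\ell u\in P.
\end{align*}
This is a vPDA, and it can be built in logarithmic space.

\begin{exa}
Suppose that $\rho$ is the only clause for a configuration $v$ and that it
derives $v$ from $v_1$ and $v_2$. Writing $1$ and $2$ for the two premise
actions, we have, in process algebra notation,
\[
v'=\rho.(1.v_1'+2.v_2)+\rho.(1.v_1+2.v_2'),\qquad
v=v'+\rho.(1.v_1+2.v_2).
\]
So $v'$ can match the extra summand of $v$ exactly when some $v_j'$ can match
$v_j$.
\end{exa}

\begin{lem}\label{lem:gadget}
If $k\gamma$ is derivable in $\Pi$, then $k\gamma\not\sqsubseteq_s k'\gamma$
in $\Delta_\Pi$. Otherwise $k\gamma\sim k'\gamma$.
\end{lem}

\begin{proof}
For the first claim we show that
$\{k\gamma\mid k\gamma\not\sqsubseteq_s k'\gamma\}$ is closed. Let
$\rho=(kA\Leftarrow P)$ and assume
$\ell u\gamma\not\sqsubseteq_s\ell'u\gamma$ for all $\ell u\in P$. An answer
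of $k'A\gamma$ to $kA\gamma\goes{\rho}\st{\rho,\star}A\gamma$ must lead to
$\st{\rho,\ell u}A\gamma$ for some $\ell u\in P$. This process does not
simulate $\st{\rho,\star}A\gamma$, because their unique $\ell u$-successors
are $\ell'u\gamma$ and $\ell u\gamma$, respectively. Hence
$kA\gamma\not\sqsubseteq_s k'A\gamma$.

For the second claim take the least reflexive and symmetric relation that
contains
\begin{enumerate}
\item[(a)] $(k\gamma,\,k'\gamma)$ whenever $k\gamma$ is not derivable, and
\item[(b)] $(\st{\rho,\star}A\gamma,\,\st{\rho,\ell u}A\gamma)$ whenever
$\rho=(kA\Leftarrow P)$, $\ell u\in P$, and $\ell u\gamma$ is not derivable.
\end{enumerate}
We check that it is a bisimulation. The two sides of a pair~(a) have the same
labelled successors, except for moves of the form
$kA\gamma\goes{\rho}\st{\rho,\star}A\gamma$. Since $kA\gamma$ is not
derivable, $\rho$ has a premise $\ell u$ with $\ell u\gamma$ not derivable.
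The answer $k'A\gamma\goes{\rho}\st{\rho,\ell u}A\gamma$ then gives a
pair~(b). Each side of a pair~(b) has exactly one transition for each action
in $P$, and no others. The action $\ell u$ leads to a pair~(a), and every
other action leads to two equal processes.
\end{proof}

It remains to see that derivability is hard. Fix a one-tape alternating
machine $M$ that works in polynomial space, and an input $w$. We may assume
that each non-halting configuration $c$ has two successors $c^0$ and $c^1$,
possibly equal. For halting $c$ we put $c^0=c^1=c$.

We regard the tape as a cycle of $n$ cells, where $n\ge3$ is polynomial in
$|w|$ and exceeds the space that $M$ needs. A configuration is then a map
$c:\mathbb{Z}_n\to\Sigma$, where $\Sigma$ consists of the tape symbols and of
the pairs (state, tape symbol) that mark the scanned cell. As usual, there are
functions $\delta_0,\delta_1:\Sigma^3\to\Sigma$, depending only on $M$, with
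\[
c^b(i)=\delta_b\big(c(i-1),c(i),c(i+1)\big).
\]
For $\sigma\in\Sigma$ let
\[
\B(\sigma)=
\begin{cases}
\{\{0\},\{1\}\}&\text{if $\sigma$ carries an existential state},\\
\{\{0,1\}\}&\text{if $\sigma$ carries a universal state},\\
\{\emptyset\}&\text{if $\sigma$ carries the accepting state},\\
\emptyset&\text{otherwise}.
\end{cases}
\]
Acceptance is defined inductively: $c$ is \emph{successful} if, for some cell
$i$ and some $B\in\B(c(i))$, all $c^b$ with $b\in B$ are successful. The
machine accepts $w$ iff its initial configuration is successful.

A stack $\gamma\in\{0,1\}^*Z$ names a configuration $c_\gamma$: we let $c_Z$
be the initial configuration and $c_{b\gamma}=(c_\gamma)^b$. The APS
$\Pi_{M,w}$ has the stack alphabet $\{0,1,Z\}$ and the control states $\acc$
and $(i,\sigma)$ for $i\in\mathbb{Z}_n$, $\sigma\in\Sigma$. For all
$i\in\mathbb{Z}_n$, $b\in\{0,1\}$, $A\in\{0,1,Z\}$,
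$\sigma_-,\sigma,\sigma_+\in\Sigma$ and $B\in\B(\sigma)$ it has the clauses
\begin{align}
(i,c_Z(i))\,Z&\Leftarrow\emptyset,\label{m:init}\\
(i,\delta_b(\sigma_-,\sigma,\sigma_+))\,b&\Leftarrow
\{(i-1,\sigma_-),\,(i,\sigma),\,(i+1,\sigma_+)\},\label{m:cell}\\
\acc\,A&\Leftarrow\{(i,\sigma)A\}\cup\{\acc\,xA\mid x\in B\}.\label{m:acc}
\end{align}
The premises of~\eqref{m:cell} have an empty stack word, so this clause pops
$b$. The system can be built from $w$ in logarithmic space.

\begin{lem}\label{lem:machine}
The configuration $\acc\,Z$ is derivable in $\Pi_{M,w}$ if and only if $M$
accepts $w$.
\end{lem}

\begin{proof}
Let $\gamma$ range over $\{0,1\}^*Z$. By induction on $|\gamma|$, the
configuration $(i,\sigma)\gamma$ is derivable iff $c_\gamma(i)=\sigma$: only
\eqref{m:init} applies when $\gamma=Z$, and only~\eqref{m:cell} applies
otherwise. Consequently~\eqref{m:acc} derives $\acc\,\gamma$ precisely when,
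for some $i$ and some $B\in\B(c_\gamma(i))$, all $\acc\,b\gamma$ with $b\in B$
are derivable. This is the definition of success with $\acc\,\gamma$ in place
of $c_\gamma$. Induction on derivations in one direction, and on the
definition of success in the other, shows that $\acc\,\gamma$ is derivable iff
$c_\gamma$ is successful.
\end{proof}

\begin{thm}\label{thm:vPDA}
The claims of Theorem~\ref{thm:main} hold for vPDA.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:translate}, a preorder or $\sim$ is checked by one
derivability question in $\Pi_\Delta$, and an associated equivalence by two.
By Lemma~\ref{lem:table} this takes time $2^{O(|Q|^2)}$ times a polynomial.

For hardness let $L$ be in EXPTIME, and let $M$ be an alternating polynomial
space machine for the complement of $L$. Apply Lemma~\ref{lem:gadget} to
$\Pi_{M,w}$. By Lemma~\ref{lem:machine}, $w\in L$ gives
$\acc\,Z\sim\acc'Z$, while $w\notin L$ gives
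$\acc\,Z\not\sqsubseteq_s\acc'Z$. This reduces $L$ to the checking problem of
every relation between $\sim$ and $\sqsubseteq_s$.
\end{proof}

\subsection{Visibly Basic Process Algebra}

Both bounds for vBPA follow from the lemmas above.

\begin{thm}\label{thm:vBPA}
The claims of Theorem~\ref{thm:main} hold for vBPA.
\end{thm}

\begin{proof}
If $|Q|=1$, then $\Pi_\Delta$ has nine control states, and the algorithm of
Lemma~\ref{lem:table} runs in polynomial time.

For hardness let $L$ be in P, and take an alternating logarithmic space
machine for its complement. The configurations of this machine on $w$ can be
listed in logarithmic space. Use them as the control states of an APS with one
stack symbol $A$. Its clauses are $cA\Leftarrow\{c^bA\mid b\in B\}$, where $B$
ranges over the family $\B$ that belongs to the state of $c$. By definition,
$cA$ is derivable iff $c$ is successful. Lemma~\ref{lem:gadget}, applied to
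the initial configuration, now gives the reduction as before. All rules of the
resulting vPDA have the form $sA\goes{a}tA$ with $a$ internal. Reading them as
$s\goes{a}t$, with $s$ and $t$ as stack symbols, turns it into a vBPA with the
same behaviour.
\end{proof}

\subsection{Visibly One-Counter Automata}

Call an APS \emph{one-counter} if it has a stack symbol $J$ such that, in each
clause $kA\Leftarrow P$, every premise has one of the forms $\ell$, $\ell A$
or $\ell JA$. A rule of a v1CA replaces its top symbol $X$ by $\epsilon$, $X$
or $IX$. So if $\Delta$ is a v1CA, then $\Pi_\Delta$ is one-counter with
$J=(I,I)$.

\begin{lem}\label{lem:counter}
Derivability of a configuration $kA_1$, where $A_1\in G$, in a one-counter APS
is decidable in polynomial space.
\end{lem}

\begin{proof}
Put $A_n=J$ for $n\ge2$, and $\gamma_n=A_n\cdots A_1$ for $n\ge0$. A clause
applied to the stack $\gamma_n$ has its premises on the stacks $\gamma_{n-1}$,
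$\gamma_n$ and $\gamma_{n+1}$. Say that a triple $(R,S,T)$ of subsets of $K$
\emph{respects} $A$ if $m\in S$ for every clause $mA\Leftarrow P$ with
\[
P\subseteq R\cup\{\ell A\mid\ell\in S\}\cup\{\ell JA\mid\ell\in T\}.
\]
This can be tested in polynomial time.

We claim that $kA_1$ is underivable iff there is an infinite sequence
$R_0,R_1,\ldots$ of subsets of $K$ such that $k\notin R_1$ and
$(R_{n-1},R_n,R_{n+1})$ respects $A_n$ for all $n\ge1$. If $kA_1$ is
underivable, take $R_n=D(\gamma_n)$. Conversely, given such a sequence,
induction on derivations shows that $m\in R_n$ whenever $m\gamma_n$ is
derivable. So $k\notin D(\gamma_1)$.

Consider the graph on pairs of subsets of $K$ with an edge from $(R,S)$ to
$(S,T)$ whenever $(R,S,T)$ respects $J$. A sequence as above consists of a
triple $(R_0,R_1,R_2)$ that respects $A_1$ and has $k\notin R_1$, together
with an infinite walk from $(R_1,R_2)$. The graph has $4^{|K|}$ vertices, so
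such a walk exists iff there is one of length $4^{|K|}$. We guess the triple
and then the walk, keeping only the current edge and a binary step counter.
Underivability is thus in nondeterministic polynomial space, and Savitch's
theorem completes the proof.
\end{proof}

\begin{thm}\label{thm:v1CA}
The claims of Theorem~\ref{thm:main} hold for v1CA.
\end{thm}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:translate}
and~\ref{lem:counter}.

For hardness let $L$ be in PSPACE, and let $M$ be a deterministic polynomial
space machine for its complement. View $M$ as an alternating machine with
$c^0=c^1$ in which all non-halting states are existential. The choice $\{1\}$
can then be deleted from every $\B(\sigma)$ without affecting success. Hence
Lemma~\ref{lem:machine} remains true, with the same proof, when the stack
symbol $1$ and all clauses mentioning it are removed from $\Pi_{M,w}$. Rename
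$0$ to $I$. The remaining clauses replace $I$ by $\epsilon$, $I$ or $II$, and
replace $Z$ by $Z$ or $IZ$. The vPDA of Lemma~\ref{lem:gadget} is therefore a
v1CA, and we conclude as in Theorem~\ref{thm:vPDA}.
\end{proof}

Theorems~\ref{thm:vPDA}, \ref{thm:vBPA} and~\ref{thm:v1CA} together prove
Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

Lemmas~\ref{lem:translate} and~\ref{lem:gadget} translate between our checking
problems and derivability from clauses. The table shows how the three
complexities then arise.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|l|}
\hline
 & algorithm & machine simulated & complete for\\
\hline\hline
vPDA & table, $9|Q|^2$ control states & alternating, polynomial space
 & EXPTIME\\
\hline
vBPA & table, $9$ control states & alternating, logarithmic space & P\\
\hline
v1CA & guessed sequence of sets & deterministic, polynomial space & PSPACE\\
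\hline
\end{tabular}
\end{center}

The running time for vPDA is exponential only in the number of control states,
even for ready simulation. The polynomial bound for vBPA therefore extends to
vPDA with any fixed number of control states. The further results
of~\cite{Srb09}, on regularity, on one-counter nets and on the linear-time
reduction from vBPA to finite systems, are separate from
Theorem~\ref{thm:main} and have not been revisited here.

\begin{thebibliography}{BEM97}

\bibitem[AM04]{AM04}
R.~Alur and P.~Madhusudan.
Visibly pushdown languages.
In \emph{Proc. STOC'04}, pages 202--211. ACM Press, 2004.

\bibitem[BEM97]{BEM97}
A.~Bouajjani, J.~Esparza, and O.~Maler.
Reachability analysis of pushdown automata: Application to model-checking.
In \emph{Proc. CONCUR'97}, LNCS 1243, pages 135--150. Springer, 1997.

\bibitem[BK12]{BK12}
N.~Bene\v{s} and J.~K\v{r}et\'{\i}nsk\'{y}.
Modal process rewrite systems.
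In \emph{Proc. ICTAC'12}, LNCS 7521, pages 120--135. Springer, 2012.

\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem[DJ14]{DJ14}
G.~Dowek and Y.~Jiang.
Cut-elimination and the decidability of reachability in alternating pushdown
systems. arXiv:1410.8470, 2014.

\bibitem[Hol96]{Hol96}
M.~Holzer.
On emptiness and counting for alternating finite automata.
In \emph{Proc. DLT'95}, pages 88--97. World Scientific, 1996.

\bibitem[JOS23]{JOS23}
P.~Jan\v{c}ar, P.~Osi\v{c}ka, and Z.~Sawa.
Countdown games, and simulation on (succinct) one-counter nets.
\emph{Logical Methods in Computer Science}, 19(1:11), 2023.
See also arXiv:1801.01073.

\bibitem[JS07]{JS07}
P.~Jan\v{c}ar and Z.~Sawa.
A note on emptiness for alternating finite automata with a one-letter alphabet.
\emph{Information Processing Letters}, 104(5):164--167, 2007.

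\bibitem[JS08]{JS08}
P.~Jan\v{c}ar and J.~Srba.
Undecidability of bisimilarity by Defender's forcing.
\emph{Journal of the ACM}, 55(1):5:1--5:26, 2008.

\bibitem[KM02]{KM02}
A.~Ku\v{c}era and R.~Mayr.
On the complexity of semantic equivalences for pushdown automata and BPA.
In \emph{Proc. MFCS'02}, LNCS 2420, pages 433--445. Springer, 2002.

\bibitem[Sav70]{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[Ser03]{Ser03}
O.~Serre.
Note on winning positions on pushdown games with $\omega$-regular conditions.
\emph{Information Processing Letters}, 85(6):285--291, 2003.

\bibitem[Ser06]{Ser06}
O.~Serre.
Parity games played on transition graphs of one-counter processes.
In \emph{Proc. FOSSACS'06}, LNCS 3921, pages 337--351. Springer, 2006.

\bibitem[SJ05]{SJ05}
Z.~Sawa and P.~Jan\v{c}ar.
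Behavioural equivalences on finite-state systems are PTIME-hard.
\emph{Computing and Informatics}, 24:513--528, 2005.

\bibitem[Srb09]{Srb09}
J.~Srba.
Beyond language equivalence on visibly pushdown automata.
\emph{Logical Methods in Computer Science}, 5(1:2):1--22, 2009.

\bibitem[SSE06]{SSE06}
D.~Suwimonteerabuth, S.~Schwoon, and J.~Esparza.
Efficient algorithms for alternating pushdown systems with an application to
the computation of certificate chains.
In \emph{Proc. ATVA'06}, LNCS 4218, pages 141--153. Springer, 2006.

\bibitem[Var98]{Var98}
M.~Y. Vardi.
Reasoning about the past with two-way automata.
In \emph{Proc. ICALP'98}, LNCS 1443, pages 628--641. Springer, 1998.

\bibitem[Wal01]{Wal01}
I.~Walukiewicz.
Pushdown processes: Games and model-checking.
\emph{Information and Computation}, 164(2):234--263, 2001.

\end{thebibliography}

\end{document}
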